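\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry,lmodern,microtype,parskip}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\cP}{\mathcal{P}}

\title{Identification Design by Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Rosenthal's manipulability theorem: every action can be made worst-case optimal under every admissible state distribution exactly when all actions share one worst-case payoff, and concealing a single dimension of the data is then enough. One explicit matrix, built from an orthogonal projection, supplies all of the required information structures. Combined with a least-squares argument, the same matrix proves Rosenthal's characterization of implementable actions without appeal to a minimax theorem. The proofs are self-contained, cover both theorems at full strength, and use no topology on the set of actions.
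\end{abstract}

\section{Introduction}

A researcher who reports only true statistics can still steer a cautious policymaker, because whatever she leaves unidentified enters his worst case. Which decisions can she induce, and how much must she hide to induce them?

\citet{Rosenthal2026} answers with two theorems. The first says that she can induce every action under every admissible distribution if and only if all actions have the same worst-case payoff. The second describes the actions she can induce under a given distribution when payoffs are expected utilities. In both, she never needs to hide more than one dimension. We reprove the two theorems, with three simplifications.

First, both theorems require an information structure with a prescribed null space $D$. The original construction treats the extreme dimensions of $D$ separately. In the remaining case it chooses a basis of $D^{\perp}$, turns each basis vector into two messages using two shift constants, normalizes, and verifies two inclusions for the row space. We replace all of this with the formula
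\[
E=\frac{J+I-\Pi}{n+1},
\]
where $n$ is the number of states, $J$ is the matrix of ones, and $\Pi$ is the orthogonal projection onto $D$. This disposes of the longest part of the proof of the first theorem.

Second, the first theorem requires a distribution that is worst for all actions at once. The original proof finds it using a full-support measure on the action space, an integral representation of utility, and continuity in the action. Our step is of similar length but needs none of the three. It mixes a sequence of actions with weights $2^{-k}$.

Third, the second theorem requires a distribution to which the intended action is a best response. The original proof invokes Sion's minimax theorem and then transfers the resulting saddle point to that action. We get the distribution from the first-order condition for a sum of squares. The complete argument is shorter than the original deduction from Sion's theorem.

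\paragraph*{Roadmap}

Section \ref{sec:example} computes the matrix in an example. Section \ref{sec:model} recalls the model and Section \ref{sec:lit} traces the ideas we borrow. Sections \ref{sec:manip} and \ref{sec:nonmanip} state the results, and Section \ref{sec:conclusion} examines the steps that remain. All proofs appear in Appendices \ref{app:manip} and \ref{app:nonmanip}. The first theorem needs only Appendix \ref{app:manip}.

\section{\label{sec:example}Motivating Example}

A trial assigns treatment $T\in\{0,1\}$ by a fair coin and records an outcome $Y\in\{0,1\}$. Treatment $a$ succeeds with unknown probability $p_a$, which is also the policymaker's payoff from adopting it. With the states ordered as in Table \ref{t1}, the distribution of $(Y,T)$ is $\frac12(1-p_0,\,p_0,\,1-p_1,\,p_1)$. Let the truth be $(p_0,p_1)=(0.8,0.4)$, so that the true distribution is $\mu=(0.1,0.4,0.3,0.2)$ and treatment $0$ is the better one.

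The distribution $\nu=(0.5,0,0.5,0)$, under which nothing ever succeeds, is worst for both treatments. Projecting onto the line spanned by $\nu-\mu=0.2\,(2,-2,1,-1)$ and applying the formula gives Table \ref{t1}.

\begin{table}[h!]
\centering
\caption{Message probabilities in each state $(Y,T)$}
\label{t1}
\medskip
\setlength{\tabcolsep}{12pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc}
 & $(0,0)$ & $(1,0)$ & $(0,1)$ & $(1,1)$\\
\hline
$\sigma_1$ & 0.32 & 0.28 & 0.16 & 0.24\\
$\sigma_2$ & 0.28 & 0.32 & 0.24 & 0.16\\
$\sigma_3$ & 0.16 & 0.24 & 0.38 & 0.22\\
$\sigma_4$ & 0.24 & 0.16 & 0.22 & 0.38
\end{tabular}
\end{table}

The population frequencies of the four messages are
\[
(0.24,\,0.26,\,0.27,\,0.23)+(p_0-2p_1)\,(-0.02,\,0.02,\,0.04,\,-0.04).
\]
The policymaker therefore learns that $p_0=2p_1$ and nothing else. Since he cannot exclude $p_0=p_1=0$, every policy guarantees him zero, and the inferior treatment is among his optimal choices.

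\section{\label{sec:model}Model}

The setting is that of \citet{Rosenthal2026}, whose notation we keep. We call a vector \emph{zero-sum} if its coordinates add to zero, and put $s^{+}\equiv\max\{s,0\}$.

\paragraph{States, actions, and beliefs}

An \emph{environment} $(\Omega,\cP,A,U)$ has a finite set $\Omega$ of $n\geq1$ states and a non-empty set $\cP\subset\Delta(\Omega)\subset\mathbb{R}^{n}$ of \emph{admissible} distributions, or priors. The set $\cP$ need not be closed or convex. An \emph{action} is an element of $\Delta(A)$, the Borel probabilities on a non-empty compact metric space $A$ with the weak topology. The payoff $U:\Delta(A)\times\cP\to\mathbb{R}$ is continuous and preserves finite mixtures of actions. For each action $\alpha$, the function $U(\alpha,\cdot)$ has compact image, so it attains a minimum on $\cP$.

\paragraph{Information structures}

An \emph{information structure} $(\Sigma,E)$ is a finite message set $\Sigma$ together with a non-negative $\Sigma\times\Omega$ matrix $E$ whose columns sum to one. It is \emph{almost fully informative} if $\dim\ker E\leq1$. When the true distribution is $\mu\in\cP$, the decision maker sees $E\mu$ and is left with the \emph{identified set}
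\[
\cP_{\mu}(\Sigma,E)\equiv\{\rho\in\cP\mid E\rho=E\mu\}=\cP\cap(\mu+\ker E).
\]

\paragraph{The decision maker's problem}

The structure \emph{implements} $\alpha$ under $\mu$ if no action has a better guarantee than $\alpha$ on $K=\cP_{\mu}(\Sigma,E)$, that is, if
\[
\inf_{\rho\in K}U(\beta,\rho)\leq\inf_{\rho\in K}U(\alpha,\rho)\qquad\text{for all }\beta\in\Delta(A).
\]

\section{\label{sec:lit}Related literature}

Identification design joins the choice of experiment in \citet{KG2011} to the partial identification of \citet{Manski2003}. The decision model comes from \citet{Rosenthal2025}, who ranks experiments by their null spaces and notes that these consist of zero-sum vectors.

The closest work is \citet{Rosenthal2026}, which contains Theorems \ref{thm:manip} and \ref{thm:impl} under the same numbers, along with the only earlier proofs of them that we know. We keep his plan of locating an adverse prior $\nu$ and concealing the direction $\nu-\mu$. We also keep his short argument that manipulability forces equal worst cases, and his reading of condition (ii) in Theorem \ref{thm:impl} as a saddle condition on a line. That every zero-sum subspace $D$ is a null space is his Proposition 1, and his construction also adds constants to vectors in $D^{\perp}$. Our observation is that the rows of $I-\Pi$ span $D^{\perp}$ while already having bounded entries and constant column sums, which leaves nothing to choose or balance.

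For $D=\{0\}$ our matrix is a randomized response scheme, as introduced by \citet{Warner1965} and studied for many categories by \citet{KOV2016}. In the same literature, \citet{McKenna2020} design stochastic matrices from which given linear statistics can be recovered. Their aim is to protect individual records, whereas ours is to conceal a feature of the population.

Our two devices for locating $\nu$ are classical. Replacing a family by one countable mixture of its members goes back at least to \citet{HS1949}; here the mixture plays the role of Rosenthal's full-support action. Lemma \ref{lem:squares} is a special case of the theorem of \citet{Sion1958}, which has an elementary proof by \citet{Komiya1988}. We prove the lemma directly with the sum of squared positive parts that \citet{BvN1950} use as a Lyapunov function for matrix games. Weights proportional to positive parts also underlie regret matching (\citealp{HM2000}), and \citet{LS2007} give another dynamic proof of the minimax theorem.

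\section{\label{sec:manip}Manipulability}

We begin with the matrix. Let $I$ be the $n\times n$ identity and $J$ the $n\times n$ matrix of ones.

\begin{prop}
\label{prop:matrix}Let $D\subset\mathbb{R}^{n}$ be a linear subspace of zero-sum vectors and let $\Pi$ be the orthogonal projection onto $D$. Then $\Sigma\equiv\Omega$ and $E\equiv(J+I-\Pi)/(n+1)$ form an information structure with $\ker E=D$.
\end{prop}

The term $I-\Pi$ erases $D$. The term $J$ makes the entries non-negative and has no effect on differences between priors. We need only $D=\operatorname{span}\{\nu-\mu\}$, for which the identified set is
\[
L(\mu,\nu)\equiv\cP\cap\{\mu+\lambda(\nu-\mu)\mid\lambda\in\mathbb{R}\}.
\]
This gives a sufficient condition for implementation that serves both theorems.

\begin{lem}
\label{lem:line}Let $\alpha$ be an action and let $\mu,\nu\in\cP$ satisfy
\begin{equation}
U(\beta,\nu)\leq U(\alpha,\nu)\leq U(\alpha,\rho)\qquad\text{for all }\beta\in\Delta(A)\text{ and }\rho\in L(\mu,\nu).\label{eq:line}
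\end{equation}
Then an almost fully informative structure implements $\alpha$ under $\mu$.
\end{lem}

\begin{defn}
An environment is \emph{manipulable} if each $\alpha\in\Delta(A)$ can be implemented under each $\mu\in\cP$. It is \emph{strongly manipulable} if the implementing structure can always be taken almost fully informative.
\end{defn}

\begin{thm}[\citealp{Rosenthal2026}]
\label{thm:manip}In any environment, each of these conditions implies the others:
\begin{enumerate}
\item[(i)] the environment is manipulable;
\item[(ii)] the number $\min_{\rho\in\cP}U(\alpha,\rho)$ does not depend on $\alpha\in\Delta(A)$;
\item[(iii)] the environment is strongly manipulable.
\end{enumerate}
\end{thm}

The substance is that (ii) implies (iii). When no action can fall below the common floor, a mixture reaches the floor only at priors where all of its components do. Countably many actions are enough to detect every prior at which some action exceeds the floor. A worst prior for their mixture is thus worst for all actions, and it satisfies (\ref{eq:line}) for every $\alpha$ and $\mu$.

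\section{\label{sec:nonmanip}Non-manipulable environments}

Without a common floor, what can be implemented depends on the truth. The second theorem describes this dependence under two further hypotheses.

\begin{assumption}
\label{as:affine}For each action $\alpha$, the function $U(\alpha,\cdot)$ preserves convex combinations of admissible priors.
\end{assumption}

\begin{assumption}
\label{as:convex}$\cP$ is a closed convex subset of $\Delta(\Omega)$.
\end{assumption}

\begin{thm}[\citealp{Rosenthal2026}]
\label{thm:impl}Under Assumptions \ref{as:affine} and \ref{as:convex}, for any $\mu\in\cP$ and $\alpha\in\Delta(A)$, each of these conditions implies the others:
\begin{enumerate}
\item[(i)] some information structure implements $\alpha$ under $\mu$;
\item[(ii)] some $\nu\in\cP$ has both of the following properties:
\begin{enumerate}
\item[(a)] $U(\beta,\nu)\leq U(\alpha,\nu)\leq U(\alpha,\mu)$ for every $\beta\in\Delta(A)$;
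\item[(b)] when $U(\alpha,\nu)<U(\alpha,\mu)$, no point $\mu+\lambda(\nu-\mu)$ with $\lambda>1$ is admissible;
\end{enumerate}
\item[(iii)] some almost fully informative structure implements $\alpha$ under $\mu$.
\end{enumerate}
\end{thm}

Condition (ii) is (\ref{eq:line}) written out for affine payoffs, so the task is to derive (\ref{eq:line}) from (i). We look in the identified set for a prior at which no action earns more than $\alpha$ guarantees. Against finitely many rival actions, the prior that minimizes the sum of their squared excess payoffs has this property. Compactness then handles all rivals together.

\section{\label{sec:conclusion}Discussion and conclusions}

Both theorems reduce to one matrix and the inequalities (\ref{eq:line}). The proofs never use the topology of $A$. The theorems therefore hold for any measurable space of pure actions, as long as $U$ preserves finite mixtures of actions and each $U(\alpha,\cdot)$ is continuous and attains its minimum. We close by explaining why the two steps that locate $\nu$ are there.

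First, Theorem \ref{thm:manip} fails if the decision maker is confined to finitely supported actions, so its proof must use an infinite mixture. Take $A=[0,1]$, let $\cP$ consist of the priors $\rho_t=((1-t)^2,\,2t(1-t),\,t^2)$ with $0<t\leq1$, and let pure action $a$ pay $a(t-a)^{+}$ at $\rho_t$. Every finitely supported action has minimum payoff zero, attained for small $t$. But $\cP$ is an arc of a parabola, so an almost fully informative structure leaves at most two priors in the identified set. If $t_0$ is the least parameter in that set, then $a=t_0/2$ guarantees $t_0^2/4>0$, and $a=0$ is not implemented.

Second, Theorem \ref{thm:impl} contains von Neumann's minimax theorem. Given a matrix game with maxmin value $v$, let the columns be the states, set $\cP=\Delta(\Omega)$, and add a row that always pays $v$. A structure with one message implements the new row. Condition (ii)(a) then yields a mixture of columns that holds every row to at most $v$. Any proof of Theorem \ref{thm:impl} must therefore do the work of a minimax theorem, and in ours that work is the single display (\ref{eq:foc}).

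\appendix

\section{\label{app:manip}Technical material, Section \ref{sec:manip}}

\begin{proof}[Proof of Proposition \ref{prop:matrix}]
Each column of $\Pi$ is the projection of a unit vector onto $D$, so its entries are at most one and sum to zero. Hence $E$ is non-negative and its columns sum to one. It follows that $x$ and $Ex$ always have the same coordinate sum, so $\ker E$, like $D$, contains only zero-sum vectors. For zero-sum $x$ we have $Jx=0$ and thus $Ex=(x-\Pi x)/(n+1)$, which vanishes exactly when $x\in D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:line}]
Apply Proposition \ref{prop:matrix} to $D=\operatorname{span}\{\nu-\mu\}$. The structure is almost fully informative, and its identified set $L(\mu,\nu)$ contains $\nu$. By (\ref{eq:line}), no action guarantees more than $U(\alpha,\nu)$ on this set, and $\alpha$ guarantees that much.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manip}]
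Plainly (iii) implies (i). Assume (i) and fix actions $\alpha,\beta$. Let $\mu$ minimize $U(\alpha,\cdot)$ on $\cP$, and let $K$ be the identified set of a structure that implements $\alpha$ under $\mu$. Since $\mu\in K\subset\cP$,
\[
\min_{\cP}U(\beta,\cdot)\leq\inf_{K}U(\beta,\cdot)\leq\inf_{K}U(\alpha,\cdot)=\min_{\cP}U(\alpha,\cdot).
\]
Exchanging $\alpha$ and $\beta$ gives (ii).

Assume (ii) and call the common minimum $m$. List the open balls in $\mathbb{R}^{n}$ with rational center and radius as $B_1,B_2,\ldots$. Let $\beta_k$ be an action that pays more than $m$ throughout $B_k\cap\cP$ if there is one, and any action otherwise. Put $\gamma\equiv\sum_{k\geq1}2^{-k}\beta_k$ and let $\nu$ minimize $U(\gamma,\cdot)$ on $\cP$. For each $k$, the action $\gamma$ mixes $\beta_k$, with weight $2^{-k}$, and another action, which pays at least $m$. So
\[
m=U(\gamma,\nu)\geq2^{-k}U(\beta_k,\nu)+(1-2^{-k})m,
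\]
and $U(\beta_k,\nu)\leq m$ for all $k$. If some action paid more than $m$ at $\nu$, by continuity it would do so throughout some $B_k\cap\cP$ containing $\nu$, and our choice of $\beta_k$ would give $U(\beta_k,\nu)>m$. Hence every action pays exactly $m$ at $\nu$. Thus (\ref{eq:line}) holds for all $\alpha$ and $\mu$, and Lemma \ref{lem:line} gives (iii).
\end{proof}

\section{\label{app:nonmanip}Technical material, Section \ref{sec:nonmanip}}

\begin{lem}
\label{lem:squares}Let Assumption \ref{as:affine} hold, let $K\subset\cP$ be non-empty, compact and convex, and suppose $\min_{K}U(\beta,\cdot)\leq m$ for every action $\beta$. Then some $\nu\in K$ satisfies $U(\beta,\nu)\leq m$ for every action $\beta$.
\end{lem}

\begin{proof}
The sets $\{\nu\in K\mid U(\beta,\nu)\leq m\}$ are closed in the compact set $K$, so it suffices to treat finitely many actions $\beta_1,\ldots,\beta_k$. Put $f_i\equiv U(\beta_i,\cdot)-m$, let $\nu$ minimize $\Phi\equiv\frac12\sum_i(f_i^{+})^2$ on $K$, and set $w_i\equiv f_i(\nu)^{+}$. We must show $w=0$. If not, the hypothesis applied to the action $\sum_iw_i\beta_i/\sum_iw_i$ gives $\rho\in K$ with $\sum_iw_if_i(\rho)\leq0$. Each $f_i$ is affine and $\frac12(s^{+})^2$ has derivative $s^{+}$, so
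\begin{equation}
\frac{\mathrm{d}}{\mathrm{d}t}\Big|_{t=0^{+}}\Phi\bigl(\nu+t(\rho-\nu)\bigr)=\sum_iw_i\bigl(f_i(\rho)-f_i(\nu)\bigr)\leq-\sum_iw_i^2<0.\label{eq:foc}
\end{equation}
Since the segment from $\nu$ to $\rho$ lies in $K$, this contradicts the choice of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:impl}]
We first check that a prior $\nu\in\cP$ satisfies (a) and (b) exactly when it satisfies (\ref{eq:line}). For admissible $\rho=\mu+\lambda(\nu-\mu)$, Assumption \ref{as:affine}, applied to whichever of $\mu,\nu,\rho$ lies between the other two, gives
\[
U(\alpha,\rho)-U(\alpha,\nu)=(1-\lambda)\bigl[U(\alpha,\mu)-U(\alpha,\nu)\bigr].
\]
The value $\lambda=0$ always gives an admissible point. So the second inequality in (\ref{eq:line}) holds on $L(\mu,\nu)$ if and only if the bracket is non-negative and, when it is positive, no $\lambda>1$ gives an admissible point. Together with the first inequality in (\ref{eq:line}), these conditions are (a) and (b).

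Hence (ii) implies (iii) by Lemma \ref{lem:line}, and plainly (iii) implies (i). Finally, let $(\Sigma,E)$ implement $\alpha$ under $\mu$. Its identified set $K$ is compact and convex and contains $\mu$, and no action guarantees more on $K$ than $m\equiv\min_{K}U(\alpha,\cdot)$. Lemma \ref{lem:squares} gives $\nu\in K$ with $U(\beta,\nu)\leq m$ for all $\beta$; in particular $U(\alpha,\nu)=m$. Since $\nu-\mu\in\ker E$, we have $L(\mu,\nu)\subset K$, so $U(\alpha,\cdot)\geq m$ on $L(\mu,\nu)$. This is (\ref{eq:line}), and (ii) follows.
\end{proof}

\end{document}
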